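\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Everywhere good reduction of surfaces]
{Everywhere good reduction of surfaces\\ over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
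For every $d\ge4$, a positive proportion of the surfaces of degree
$d$ in $\PP^3_\Q$ acquire everywhere good reduction over some
quadratic field. In particular, the K3 surfaces of Picard number one
with everywhere good reduction over a quadratic field are Zariski
dense in the moduli space of quartics. For fields of odd degree the
proportion is zero. We also prove a reciprocity law relating the
primes of bad reduction to the Euler number of the real locus.
\end{abstract}

No K3 surface over $\Q$ has good reduction at every prime, by a
theorem of Abrashkin \cite{Ab} and Fontaine \cite{Fo}. The next case
is that of quadratic fields. Schr\"oer \cite{Sch} constructed examples
over three quadratic fields and over an infinite family of
$S_3$-extensions of $\Q$, and Gonzalez-Hernandez \cite{GH} gave an
explicit example over a quadratic field. These examples are Kummer
surfaces, so their Picard number is at least $17$. They leave open
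whether everywhere good reduction over a quadratic field is confined
to special surfaces. To our knowledge, no example of Picard number
one was known.

We show that it is not confined to special surfaces. For each
$d\ge4$, the surfaces of degree $d$ in $\PP^3_\Q$ that acquire
everywhere good reduction over some number field of degree $n$ have
positive lower density if $n$ is even, and density zero if $n$ is odd
(Corollary \ref{cordeg}). Almost all of them have geometric Picard
number one. They are K3 surfaces for $d=4$ and surfaces of general
type for $d\ge5$. A single quadratic field, real or imaginary, can
carry arbitrarily many of them (Corollary \ref{cordense}).

As is customary for K3 surfaces \cite{LM}, \cite{CLL}, models are
allowed to be algebraic spaces. Ours are in general not schemes
(Remark \ref{rmksch}). The quadratic field depends on the surface,
and we do not settle the problem of classifying smooth projective
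surfaces over $\Z$ itself, for which see \cite{BMP}.

Each surface $X$ that we construct comes with a natural candidate for
the quadratic field, namely the field $K_F$ cut out by the determinant
of $H^2$. Over $K_F$ the $\ell$-adic cohomology is unramified outside
$\ell$, but good reduction may still fail. Such failures over local
fields were discovered by Liedtke and Matsumoto \cite{LM}. We prove
that they obey a global law. If $X$ is smooth modulo $2$, the number
of ramified primes of $K_F$ at which the reduction is bad is even
exactly when
$$\chi(X(\R))-\sigma(X(\mathbb C))\equiv0\ \text{or}\ 2\pmod 8,$$
where $\sigma$ is the signature. The same difference occurs in
Rokhlin's congruence for maximal real varieties \cite{Ro}.

Section \ref{snode} contains preliminaries on a surface acquiring a
node. The small resolution used there is due to Atiyah \cite{At}, and
to Artin \cite{Ar} in the setting of algebraic spaces. The main result,
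Theorem \ref{thmmain}, is stated in Section \ref{sstate}, and its five
assertions are proved in the remaining sections. Section \ref{scrit}
proves assertion 1, a criterion for good reduction. For $d=4$ its local
form is an instance of the criterion of Chiarellotto, Lazda and Liedtke
\cite{CLL}. Section \ref{ssieve} proves assertions 2--4 by the sieve of
Ekedahl \cite{Ek} and the specialization argument of Terasoma \cite{Te}.
The use of a quadratic field to absorb the monodromy of double points
is modelled on the classical construction of unramified
$A_n$-extensions of quadratic fields \cite{Ya}. Section \ref{srec}
proves assertion 5 by adding the local invariants of a second
Stiefel--Whitney class. The invariant at $\ell$ is supplied by a theorem
of Saito \cite{S1}, \cite{S2}.

\section{Nodes and their characters}\label{snode}

Let $R$ be a Dedekind domain with fraction field $K$. A smooth proper
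variety over $K$ has \emph{good reduction over $R$} if it is the
generic fiber of a smooth proper algebraic space over $R$. When $R$ is
the ring of integers of a number field, we say \emph{everywhere good
reduction}.

A singular point of a surface in $\PP^3$ over an algebraically closed
field is a \emph{node} if the quadratic part of a local equation
defines a smooth conic. This includes characteristic $2$. A surface
over a field is \emph{one-nodal} if it has exactly one geometric
singular point and this point is a node. Over a finite field the node
is then a rational point. We write $R\{t_1,\dots,t_r\}$ for the
henselization of $R[t_1,\dots,t_r]$ at the origin of the closed fiber,
when $R$ is local.

The following normal form is a case of \cite[Expos\'e XV, 1.3]{SGA}.

\begin{lm}\label{lmform}
Let $(R,\fm)$ be a henselian discrete valuation ring with finite
residue field $k$ and with fraction field $K$ of characteristic $0$.
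Let $\cX\subset\PP^3_R$ be a hypersurface with smooth generic fiber
and one-nodal closed fiber. Then the henselization of $\cX$ at the
node is the spectrum of
\begin{equation}\label{eqform}
R\{u,v,z\}/(uv-P(z)),\qquad P(z)=z^2+bz+c,
\end{equation}
where $b,c\in\fm$ and $b^2-4c\neq0$.
\end{lm}

\begin{proof}
A smooth conic over $k$ has a rational point. Hence we may choose
coordinates in which the reduction of a local equation $f$ has
quadratic part $uv-\lambda z^2$ with $\lambda\in k^\times$. The Hessian
of $f$ with respect to $(u,v)$ is invertible at the node. By Hensel's
lemma, after translating $u$ and $v$ by elements of $R\{z\}$, we have
$$f=\alpha u^2+\beta uv+\gamma v^2-g,\qquad g\in R\{z\}.$$
Here $\beta$ is a unit of $R\{u,v,z\}$, the elements $\alpha,\gamma$
lie in its maximal ideal, and $g\bmod\fm$ has order $2$ in $z$.
By Hensel's lemma again, the sum of the first three terms is a unit
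times $(u+\gamma'v)(v+\alpha'u)$, with $\alpha',\gamma'$ in the maximal
ideal. The algebra $R\{z\}/(g)$ is free over $R$ with basis $1,z$, so
$g$ is a unit times a polynomial $P$ as in the statement. A change of
the coordinates $u,v$ gives (\ref{eqform}). Since the generic fiber is
smooth, $P$ has distinct roots.
\end{proof}

\begin{df}
The \emph{character of the node} is the character
$\chi\colon G_K\to\{\pm1\}$ giving the action of the absolute Galois
group on the two roots of $P$.
\end{df}

Lemma \ref{lmgal} below shows that $\chi$ does not depend on the choice
of (\ref{eqform}). Under a finite extension of $K$, it is replaced by
its restriction.

\begin{lm}\label{lmres}
Let $R$ be a Dedekind domain of characteristic $0$ with finite residue
fields. Let $\cX\subset\PP^3_R$ be a hypersurface with smooth generic
fiber. Assume that every singular fiber is one-nodal, and that the
character of its node, over the corresponding henselization of $R$, is
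trivial.

Then there is a proper morphism $\cY\to\cX$, an isomorphism outside the
nodes, such that $\cY$ is a smooth algebraic space over $R$. On each
singular fiber it is the minimal resolution, with one exceptional curve
$\PP^1$ of self-intersection $-2$.
\end{lm}

\begin{proof}
There are finitely many nodes and the construction is local at each,
so we treat one node $x$. Over the henselization of $R$, the equation
(\ref{eqform}) reads $uv=(z-z_1)(z-z_2)$, with $z_1\ne z_2$ in the
maximal ideal. The blow-up of the ideal $(u,z-z_1)$ on this affine
quadric is covered by the two charts
\begin{align*}
&z=z_2+sv,\quad u=s(z-z_1),\\
&z=z_1+tu,\quad v=t(z-z_2).
\end{align*}
They are affine planes with coordinates $(s,v)$ and $(t,u)$, so the
blow-up is smooth. The ideal is invertible outside
$u=v=z-z_1=z-z_2=0$. Since $z_1\neq z_2$, this locus is supported at
the node. On the closed fiber the charts are glued by $t=1/s$ and
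$u=s^2v$, which gives the total space of $\cO_{\PP^1}(-2)$.

By passage to the limit, we obtain an affine \'etale neighborhood
$W\to\cX$ of $x$ and a proper morphism $\widetilde W\to W$ with the
following properties. The fiber of $W$ over $x$ is one point $w$ with
the same residue field, the morphism is an isomorphism outside $w$,
and $\widetilde W$ is smooth over $R$. The complement of the diagonal
in $W\times_\cX W$ lies over $\cX\setminus\{x\}$. Thus $\widetilde W$
and $\cX\setminus\{x\}$ carry a descent datum for the \'etale covering
of $\cX$ by $W$ and $\cX\setminus\{x\}$. Such a datum is effective for
algebraic spaces and defines $\cY\to\cX$. Its properness and the
smoothness of $\cY$ can be checked on this covering.
\end{proof}

\begin{lm}\label{lmgal}
Let $R$ and $\cX$ be as in Lemma {\rm\ref{lmform}}, and let $\ell$ be
a prime invertible in $R$. Put
$$V=H^2(\cX_{\bar K},\Q_\ell(1)),\qquad
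V_0=H^2(\cX_{\bar k},\Q_\ell(1)).$$

{\rm 1.} If $\widetilde X$ is the minimal resolution of $\cX_k$, then
$H^2(\widetilde X_{\bar k},\Q_\ell(1))\simeq V_0\oplus\Q_\ell$ as
representations of $G_k$.

{\rm 2.} The representation $V$ of $G_K$ is the orthogonal sum of the
unramified representation $V_0$ and a line on which $G_K$ acts by $\chi$.
\end{lm}

\begin{proof}
1. The only higher direct image of $\Q_\ell$ under
$\widetilde X\to\cX_k$ is $H^2$ of the exceptional curve $e$. The
restriction from $H^2(\widetilde X_{\bar k})$ to $H^2(e_{\bar k})$ is
onto, because $e^2=-2$. The Leray spectral sequence therefore
identifies $V_0$ with the orthogonal complement of the Galois
invariant class of $e$. It also shows that $H^3(\cX_{\bar k})$ injects
into $H^3(\widetilde X_{\bar k})$.

2. Apply Lemma \ref{lmres} over the integral closure of $R$ in the
splitting field of $P$. By smooth and proper base change and the proof
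of 1., the specialization map $V_0\to V$ is injective, its image is
non-degenerate of codimension $1$, and $H^3(\cX_{\bar k})=0$. This map
is $G_K$-equivariant. By the exact sequence of vanishing cycles
\cite[Expos\'e XIII]{SGA}, the quotient $V/V_0$ is the stalk of
$R^2\Phi\Q_\ell(1)$ at the node. This stalk, with its Galois action,
depends only on the henselization of $\cX$ at the node.

We may thus compute $V/V_0$ for the projective quadric
$uv=z^2+bzw+cw^2$. In that case $V$ is spanned by the two rulings and
$V_0$ by their sum. The lines $u=z-z_1w=0$ and $u=z-z_2w=0$ belong to
different rulings. Hence $G_K$ acts on $V/V_0$ by $\chi$.
\end{proof}

\section{Statement}\label{sstate}

From now on we fix $d\ge4$. Let $A$ be the affine space over $\Z$ of
forms of degree $d$ in $T_0,\dots,T_3$, and let $N=\binom{d+3}3$ be its
relative dimension. The \emph{density} of a subset of $A(\Z)=\Z^N$ is
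the limit of its proportion in $[-H,H]^N$ as $H\to\infty$. Upper and
lower densities are defined likewise. Quadratic fields are ordered by
the absolute value of the discriminant. A \emph{real chamber} is a
connected component of the set of forms in $A(\R)$ defining a smooth
surface.

For $F\in A(\Z)$, let $\cX_F\subset\PP^3_\Z$ be the scheme $F=0$ and
let $X_F$ be its generic fiber.

\begin{df}
A form $F\in A(\Z)$ is \emph{admissible} if $X_F$ is a smooth surface
and every closed fiber of $\cX_F$ is a smooth or one-nodal surface.
\end{df}

Let $F$ be admissible. We write $S_F$ for the finite set of primes with
singular fiber. For $p\in S_F$, let $\chi_p\colon G_p\to\{\pm1\}$ be
the character of the node, where $G_p\subset G_\Q$ is a decomposition
group. The determinant of $H^2(X_{F,\bar\Q},\Q_\ell(1))$ takes values in
$\{\pm1\}$. It is independent of $\ell$, by the Weil conjectures and
the Chebotarev density theorem. Let $K_F$ be the field of degree at most
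$2$ that it defines. The signature of $X_F(\mathbb C)$ is
$\sigma_d=d(4-d^2)/3$.

\begin{thm}\label{thmmain}
{\rm 1.} Let $F$ be admissible and let $L$ be a number field. Then
$X_{F,L}$ has everywhere good reduction if and only if, for every
$p\in S_F$ and every prime $\fp\mid p$ of $L$, the character $\chi_p$
is trivial on the decomposition group $G_\fp\subset G_p$. This condition
holds for a positive proportion of the real quadratic fields and for a
positive proportion of the imaginary ones.

{\rm 2.} Let $C$ be a real chamber and let $T$ be a finite set of
primes. The admissible forms $F\in C$ with $S_F\cap T=\emptyset$ have
a density, and it is positive.

{\rm 3.} For $F$ outside a set of density zero, $X_F$ is smooth of
geometric Picard number $1$.

{\rm 4.} The forms $F$ such that $X_F$ has everywhere good reduction
over some number field of odd degree have density zero.

{\rm 5.} Let $F$ be admissible with $2\notin S_F$. Let $\nu$ be the
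number of ramified primes $\fp$ of $K_F$ such that $X_{F,K_F}$ does not
have good reduction over $\cO_{K_F,\fp}$. Then
\begin{equation}\label{eqrec}
\nu\equiv
\begin{cases}
0\pmod2&\text{if }\chi(X_F(\R))-\sigma_d\equiv0,2\pmod8,\\
1\pmod2&\text{if }\chi(X_F(\R))-\sigma_d\equiv4,6\pmod8.
\end{cases}
\end{equation}
\end{thm}

We first draw some consequences.

\begin{cor}\label{cordeg}
Let $n\ge1$. The set of forms $F$ such that $X_F$ has everywhere good
reduction over some number field of degree $n$ has positive lower
density if $n$ is even, and has density zero if $n$ is odd.
\end{cor}

\begin{proof}
For $n=2$, combine assertions 1 and 2. For any even $n$, take an
extension of degree $n/2$ of the quadratic field. For odd $n$, apply
assertion 4.
\end{proof}

\begin{cor}\label{cordense}
{\rm 1.} The surfaces of degree $d$ in $\PP^3_\Q$ that have geometric
Picard number $1$ and everywhere good reduction over a real quadratic
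field are Zariski dense in the moduli space of surfaces of degree $d$
in $\PP^3$.

{\rm 2.} For every $m$, a positive proportion of the real quadratic
fields carry $m$ such surfaces with everywhere good reduction, pairwise
non-isomorphic over $\bar\Q$.

Both statements also hold for imaginary quadratic fields.
\end{cor}

\begin{proof}
1. The integral points of a proper subvariety of $A_\Q$ have density
zero. Hence the claim follows from assertions 1--3.

2. Two smooth surfaces of degree $d$ and Picard number $1$ are
isomorphic only if they are projectively equivalent, since an
isomorphism must preserve $\cO(1)$. An orbit of $GL_4$ lies in a proper
subvariety of $A_\Q$. By assertions 2 and 3, we can therefore choose
successively admissible forms $F_1,\dots,F_m$ defining non-isomorphic
surfaces of Picard number $1$, with the sets $S_{F_i}$ pairwise
disjoint. The conditions in assertion 1 then concern distinct primes,
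and a positive proportion of the quadratic fields of either sign
satisfy all of them.
\end{proof}

\begin{ex}
The quartic
$$2(T_1^2-T_0^2)^2+2T_2^4+2T_3^4=T_0^4$$
is smooth, and its real locus consists of two spheres. Let $F$ be an
admissible form in the same real chamber with $2\notin S_F$. Such forms
have positive density. By Lemma \ref{lmgal}, the $\ell$-adic cohomology
of $X_{F,K_F}$ is unramified outside $\ell$, for every $\ell$. On the
other hand $\chi(X_F(\R))-\sigma_4=20$, so $\nu$ is odd. Thus $X_F$
does not have everywhere good reduction over $K_F$, although it does
over a positive proportion of all quadratic fields.
\end{ex}

\begin{rmk}\label{rmksch}
If $X_F$ has geometric Picard number $1$ and $S_F\ne\emptyset$, the
model $\cY$ given by Lemma \ref{lmres} is not a scheme. Indeed, its
fibers are irreducible, so every line bundle on $\cY$ has degree zero
on an exceptional curve. On a regular scheme, there would be an
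effective divisor meeting this curve without containing it.
\end{rmk}

\section{A criterion for good reduction}\label{scrit}

We prove assertion 1 of Theorem \ref{thmmain}, together with the local
version needed for assertion 5. The necessity of the condition comes
from the uniqueness of the closed fiber, in the spirit of Matsusaka and
Mumford \cite{MM}. We give a direct proof with differential forms.
Recall that a smooth proper algebraic space of dimension $2$ over a
field is a projective surface.

\begin{lm}\label{lmuniq}
Let $R$ be a discrete valuation ring with perfect residue field $k$.
Let $\cZ_1,\cZ_2$ be smooth proper algebraic spaces over $R$ with the
same generic fiber, a geometrically connected surface $X$. Assume that
some $\omega\in\Gamma(\cZ_1,\Omega^2_{\cZ_1/R})$ is non-zero on the
closed fiber. Then the local rings $\cO_1,\cO_2$ at the generic points
of the two closed fibers are equal as subrings of the function field
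of $X$.
\end{lm}

\begin{proof}
By properness, the generic point of $X$ extends to morphisms
$\Spec\cO_2\to\cZ_1$ and $\Spec\cO_1\to\cZ_2$. The first shows that
$\omega\in\Omega^2_{\cO_2/R}$. Thus $\omega$ has no pole in codimension
$1$ on $\cZ_2$ and is a global section of $\Omega^2_{\cZ_2/R}$.

Let $y$ be the image of the closed point under the second morphism.
The reduction of $\omega$ in $\Omega^2_{\cO_1/R}\otimes_Rk$ is non-zero,
and it comes from $\Omega^2_{k(y)/k}$. As $k$ is perfect, $k(y)$ must
have transcendence degree $2$. Hence $y$ is the generic point of the
closed fiber, and $\cO_1$ dominates $\cO_2$. Since both are valuation
rings of the same field, they are equal.
\end{proof}

\begin{pr}\label{prcrit}
Let $F$ be admissible and let $L$ be a number field. Let $\cO$ be
$\cO_L$ or its localization at a maximal ideal. Then $X_{F,L}$ has good
reduction over $\cO$ if and only if $\chi_p|_{G_\fp}$ is trivial for
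every maximal ideal $\fp$ of $\cO$ above a prime $p\in S_F$.
\end{pr}

\begin{proof}
The condition is sufficient by Lemma \ref{lmres}.

Conversely, let $R$ be the henselization of $\cO$ at such a $\fp$, with
residue field $k$. Put $\cX=\cX_{F,R}$ and $\chi=\chi_p|_{G_\fp}$, and
use the notation of Lemma \ref{lmgal}. Suppose that $\cY$ is a smooth
proper model over $R$. Then $V$ is unramified, and so is $\chi$. Let
$R'$ be the unramified extension of $R$ of degree at most $2$ defined by
$\chi$, and let $\cX'\to\cX_{R'}$ be given by Lemma \ref{lmres}.

The relative dualizing sheaf of $\cX$ is $\cO(d-4)$. Since $d\ge4$, it
has a section that is non-zero on the closed fiber. This section
defines a relative $2$-form on $\cX'$, because $\cX'\to\cX_{R'}$ is an
isomorphism in codimension $1$. By Lemma \ref{lmuniq}, the closed fibers
of $\cX'$ and $\cY_{R'}$ define the same valuation. Restricting it to
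the function field of $\cX$, we find that $\cX_k$ and $\cY_k$ define
the same valuation. Hence $\cY_k$ is birational over $k$ to the minimal
resolution $\widetilde X$ of $\cX_k$.

The canonical bundle of $\widetilde X$ is the pull-back of $\cO(d-4)$
and is nef. So the birational map from $\cY_k$ to $\widetilde X$ is a
morphism. The two surfaces have the same second Betti number $\dim V$,
so this morphism is an isomorphism. By smooth and proper base change
for $\cY$ and by Lemma \ref{lmgal}, we obtain
$$V_0\oplus\chi\simeq V\simeq V_0\oplus\Q_\ell.$$
Taking determinants gives $\chi=1$.
\end{proof}

This proves the equivalence in assertion 1. For $p\in S_F$ with
$\chi_p\neq1$, let $E_p$ be the corresponding quadratic extension of
$\Q_p$. A quadratic field $L=\Q(\sqrt D)$ satisfies the condition as
soon as $L\otimes\Q_p\simeq E_p$ for these finitely many $p$. This
prescribes the class of the squarefree integer $D$ in finitely many
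groups $\Q_p^\times/\Q_p^{\times2}$, and it holds for a positive
proportion of the $D$ of each sign. Assertion 1 follows.

\section{Sieve argument}\label{ssieve}

We now prove assertions 2, 3 and 4. Let $B\subset A$ be the set of
points at which the form defines neither a smooth nor a one-nodal
surface. It is constructible by Chevalley's theorem. Let $\bar B$ be
its closure, and let $c_p$ be the number of forms over $\F_p$ lying
in $B$.

\begin{lm}\label{lmcount}
{\rm 1.} The codimension of $\bar B_\Q$ in $A_\Q$ is at least $2$.
Consequently $c_p=O(p^{N-2})$.

{\rm 2.} For every prime $p$, some form in $A(\F_p)$ defines a smooth
surface.

{\rm 3.} The number of forms in $A(\F_p)$ defining a one-nodal surface
is $p^{N-1}+O(p^{N-3/2})$.
\end{lm}

\begin{proof}
1. We work over $\bar\Q$. A form is singular at $(1:0:0:0)$ and at
$(0:1:0:0)$ exactly when the coefficients of the eight distinct
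monomials $T_0^{d-1}T_i$ and $T_1^{d-1}T_i$ vanish. Hence the forms with
two singular points have codimension at least $8-6$. The forms with a
singularity other than a node at a given point have codimension $5$.
Letting the point vary, we get codimension at least $5-3$. For almost
all $p$, the fiber $\bar B_{\F_p}$ then has dimension at most $N-2$ and
bounded degree, which gives the estimate.

2. If $p\nmid d$, take the Fermat form. If $p\mid d$, take Gabber's form
$$T_0^d+T_0T_1^{d-1}+T_1T_2^{d-1}+T_2T_3^{d-1}.$$
The vanishing of its derivatives with respect to $T_0,T_1,T_2$ gives
successively $T_1=0$, $T_2=0$ and $T_3=0$. The equation itself then
gives $T_0=0$.

3. The pairs consisting of a form and a singular point of it make up a
vector bundle over $\PP^3$ of total dimension $N-1$. Its projection to
$A_\Q$ is proper and has a finite non-empty fiber over
$T_1^d+T_2^d+T_3^d$. Hence the singular forms make up a geometrically
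irreducible hypersurface of $A_\Q$. The claim follows from the
Lang--Weil estimate and 1.
\end{proof}

We use Ekedahl's sieve in the following form.

\begin{lm}[{\cite{Ek}, \cite[Lemma 21]{PS}}]\label{lmek}
Let $Z\subset\mathbb A^N_\Z$ be a closed subscheme such that $Z_\Q$ has
codimension at least $2$. Then the upper density of
$$\{a\in\Z^N\mid a\bmod p\in Z(\F_p)\text{ for some prime }p>M\}$$
tends to $0$ as $M\to\infty$.
\end{lm}

\begin{proof}[Proof of assertion {\rm 2}]
The chamber $C$ is a non-empty open semi-algebraic cone. Let
$\mu_\infty>0$ be its proportion by volume in $[-1,1]^N$. For $p\in T$,
let $\mu_p$ be the proportion of smooth forms in $A(\F_p)$. For
$p\notin T$, put $\mu_p=1-c_p/p^N$. If we impose the required conditions
only at the real place and at the primes $p\le M$, we obtain a set of
density $\mu_\infty\prod_{p\le M}\mu_p$. By Lemma \ref{lmek} for
$Z=\bar B$, the set in assertion 2 has density
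$$\mu_\infty\prod_p\mu_p.$$
Every factor is positive by Lemma \ref{lmcount}.2, and
$\mu_p=1-O(p^{-2})$ by Lemma \ref{lmcount}.1. Hence the product is
positive.
\end{proof}

\begin{proof}[Proof of assertion {\rm 3}]
We follow Terasoma \cite{Te}. Let $U\subset A_\Q$ be the open set of
smooth forms. Let $\Gamma$ be the image of $\pi_1(U)$ acting on the
primitive part of $H^2(-,\Q_\ell(1))$ of the universal surface. This
representation is irreducible by the theory of Lefschetz pencils
\cite[5.5]{De}. The group $\Gamma$ is a compact $\ell$-adic Lie group.
Hence, for $F\in U(\Q)$ outside a thin set, the image of $G_\Q$ on the
primitive cohomology of $X_F$ is all of $\Gamma$ \cite[10.6]{Se}. The
integral points of a thin set have density zero \cite[13.1]{Se}.

For such an $F$, the span of the primitive divisor classes is stable
under $G_\Q$, so it is zero or the whole primitive cohomology. The
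second case is excluded by Hodge theory, because
$p_g=\binom{d-1}3>0$.
\end{proof}

\begin{proof}[Proof of assertion {\rm 4}]
Consider the following condition on $F$ at a prime $p$:
\begin{itemize}
\item[$(*_p)$] the fiber of $\cX_F$ at $p$ is one-nodal, and $F$ does
not vanish modulo $p^2$ at a primitive integral lift of the node.
\end{itemize}
It does not depend on the lift, and it depends only on $F\bmod p^2$.
By Lemma \ref{lmcount}.3, it holds with density
$(1-p^{-1})(p^{-1}+O(p^{-3/2}))$. The conditions at distinct primes are
independent and $\sum1/p$ diverges. Hence every $F$ outside a set of
density zero defines a smooth surface over $\Q$ and satisfies $(*_p)$
for some $p$.

Under $(*_p)$, the scheme $\cX_F$ is regular at the node. The constant
$c$ in (\ref{eqform}) is therefore a prime element, so $P$ is an
Eisenstein polynomial and the character of the node is ramified.
Suppose that $X_F$ has everywhere good reduction over $L$. By Lemma
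\ref{lmgal}, this character becomes unramified at every prime of $L$
above $p$. All the ramification indices above $p$ are then even, and so
is $[L:\Q]$.
\end{proof}

\section{Reciprocity argument}\label{srec}

It remains to prove assertion 5. A continuous orthogonal
$\Q_\ell$-representation $W$ of a profinite group $G$ has a second
Stiefel--Whitney class $sw_2(W)\in H^2(G,\Z/2\Z)$; see
\cite[Section 1]{S2}. It is compatible with pull-back, it vanishes in
rank $1$, and it satisfies
$$sw_2(W\oplus W')=sw_2(W)+\det W\cup\det W'+sw_2(W')$$
for orthogonal sums. For a place $w$ of $\Q$, we identify
$H^2(\Q_w,\Z/2\Z)$ with $\Z/2\Z$. We need the following result of Saito.

\begin{pr}[{\cite[Proposition 4.2]{S2}, based on
\cite[Theorem 2.3]{S1}}]\label{prsaito}
Let $\ell\ge5$, and let $X$ be the generic fiber of a smooth proper
scheme of relative dimension $2$ over $\Z_\ell$. Then
$$sw_2(H^2(X_{\bar\Q_\ell},\Q_\ell(1)))=\dim H^2(X,\cO_X)\bmod 2$$
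in $H^2(\Q_\ell,\Z/2\Z)$.
\end{pr}

Let $F$ be admissible with $2\notin S_F$. Choose a prime $\ell\ge5$
outside $S_F$, and put $V=H^2(X_{F,\bar\Q},\Q_\ell(1))$. The computation
of $sw_2$ in the next lemma is the rank one case of
\cite[Lemma 3.4]{S2}. Proposition \ref{prcrit} gives it a geometric
meaning.

\begin{lm}\label{lmloc}
Let $p\neq\ell$. The class $sw_2(V)$ is non-zero at $p$ if and only if
$p$ ramifies in $K_F$ and $X_{F,K_F}$ does not have good reduction at
the prime above $p$.
\end{lm}

\begin{proof}
An unramified orthogonal representation of $G_p$ has trivial $sw_2$,
since $H^2(\hat\Z,\Z/2\Z)=0$. Thus both conditions fail for
$p\notin S_F$.

Let $p\in S_F$. By Lemma \ref{lmgal}, we have $V|_{G_p}=V_0\oplus\chi_p$
with $V_0$ unramified. Put $\psi_p=\det V_0$. Then
$$\det V|_{G_p}=\psi_p\chi_p,\qquad sw_2(V|_{G_p})=\psi_p\cup\chi_p.$$
As $p$ is odd and $\psi_p$ is unramified, the cup product is non-zero
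exactly when $\chi_p$ is ramified and $\psi_p\neq1$. The character
$\chi_p$ is ramified exactly when $p$ ramifies in $K_F$. In that case,
the decomposition group of the prime $\fp$ of $K_F$ above $p$ is the
kernel of $\psi_p\chi_p$. The non-trivial character $\chi_p$ is trivial
on this kernel if and only if $\psi_p=1$. By Proposition \ref{prcrit},
this is the condition for good reduction at $\fp$.
\end{proof}

\begin{proof}[Proof of assertion {\rm 5}]
Let $r$ be the multiplicity of the eigenvalue $-1$ of complex
conjugation on $V$. By the formula for orthogonal sums, the invariant
of $sw_2(V)$ at the real place is $\binom r2$. The invariant at $\ell$
is $p_g$, by Proposition \ref{prsaito}. The remaining invariants add up
to $\nu$, by Lemma \ref{lmloc}. The reciprocity law for the Brauer group
of $\Q$ gives
$$\nu\equiv p_g+\binom r2\pmod2.$$
Hence $\nu$ is even if $r-2p_g\equiv0,1\pmod4$, and odd if
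$r-2p_g\equiv2,3\pmod 4$.

Because of the Tate twist, $r$ is the multiplicity of the eigenvalue
$+1$ of the conjugation of $X_F(\mathbb C)$ acting on
$H^2(X_F(\mathbb C),\Q)$. The Lefschetz formula for this involution and
the Hodge index theorem give
$$\chi(X_F(\R))=2+2r-b_2,\qquad\sigma_d=2+4p_g-b_2.$$
Thus $\chi(X_F(\R))-\sigma_d=2(r-2p_g)$, and (\ref{eqrec}) follows.
\end{proof}

\end{document}
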